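\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,enumitem}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Def}{Definition}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Rem}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill $\square$\medskip}

\def\eps{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}

\begin{document}

\title{The dynamical $\Phi^4_3$ model with singular boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct the $\Phi^4_3$ model with boundary value $+\infty$ on a compact set $K$. A solution exploding like the inverse of the distance to $K$ exists if and only if $K$ is uniformly perfect. In that case exactly one such solution is defined for all times. It is the limit of the periodic models in a strong field concentrated near $K$, and we give its asymptotic behaviour at $K$. In a Lipschitz domain, uniqueness holds with no assumption on the rate of explosion.
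\end{abstract}

\section{Introduction}

We study the dynamical $\Phi^4_3$ model
\begin{equation}\label{eq:phi}
(\partial_t-\Delta+m)\Phi=-\Phi^3+\infty\,\Phi+\xi
\end{equation}
in an open set $D=\bT\setminus K$. Here $\xi$ is a space-time white noise, $m$ is a real number, $\bT$ is a three-dimensional cubic torus of any side length at least one, and $K$ is compact, with $\emptyset\neq K\neq\bT$. The term $\infty\,\Phi$ stands for the usual renormalisation. The boundary condition is {\it singular}: we require that $\Phi=+\infty$ on $K$.

This condition plays for a continuum field the role of the plus boundary condition for the Ising model. In the theory of boundary critical phenomena it is called the {\it normal} boundary condition, and it describes a wall carrying a symmetry breaking field \cite{BrM,Diehl}. When $K$ is a curve it describes a magnetic line defect \cite{CKM,PAW}. In both situations one expects that, as the field on $K$ becomes infinite, the model converges to a limit which does not depend on the way the field is applied. A lattice $\varphi^4$ model has no largest boundary value, and one works instead with values that grow with the volume \cite{GPPS,PV}. To our knowledge, neither existence nor uniqueness was known for the $\Phi^4_3$ model with this boundary condition, even in a ball.

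\medskip
We recall what is available. On the torus, Equation \eqref{eq:phi} is solved locally in \cite{CC,Hairer} and globally in \cite{MW}; a short proof is given in \cite{JP}. Gess and Tsatsoulis \cite{GT} show that the periodic solutions synchronise at an exponential rate. Moinat and Weber \cite{MoW} prove interior bounds which do not depend on the boundary values. Such bounds give compactness but do not identify a limit. Boundary value problems are treated by Gerencs\'er and Hairer \cite{GH}, who solve the Dirichlet and Robin problems in a cube, up to a random time. The preprint \cite{Ell} deals with an explosive boundary condition for another equation, the elliptic $\Phi^4_4$ model.

Without noise the subject goes back to Keller and Osserman \cite{Keller,Osserman}. Set $d(x)=\mathrm{dist}(x,K)$. The equation
\begin{equation}\label{eq:U}
\Delta U=U^3\quad\mbox{in } D
\end{equation}
has a largest non-negative solution $U$. It lies above every subsolution and satisfies $U\leq C/d$. For the uniqueness of exploding solutions we refer to \cite{BM,LN,MV97}, and for irregular sets to \cite{Labutin,MV09}. The classical uniqueness proofs translate a solution, dilate it, or multiply it by $1+\eps$, and then use the monotonicity of the cube. For \eqref{eq:phi} each of these operations changes the noise, and the renormalised cube is not monotone.

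\medskip
Our results need no regularity of the boundary. We only assume that $K$ is {\it uniformly perfect}:
\begin{enumerate}[label=\textbf{(P)}]
\item\label{P} {\it There exist $c_0\in(0,1)$ and $r_0\in(0,1/4)$ such that for all $x\in K$ and $0<r\leq r_0$, the set $K$ meets the annulus $\{y:\ c_0r\leq|y-x|\leq r\}$.}
\end{enumerate}
Every connected compact set with more than one point has this property. Let $X$ be the stationary solution of $(\partial_t-\Delta+1)X=\xi$ on $\bT$. For any solution $\Phi$, the difference $\Phi-X$ is a continuous function. We call $\Phi$ {\it normal} if this function is bounded from below by a positive multiple of $1/d$ near $K$.

The main result (Theorem \ref{thm:main}) is the {\it existence and uniqueness of a normal solution} $\Phi^K$ on $\bR\times D$, for every value of $m$. This solution is stationary, it is the limit of the periodic models in a strong field, and
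\begin{equation}\label{eq:expansion}
\Phi^K=U+X+O(d^{-\beta})\qquad\mbox{for every }\beta>1/2 .
\end{equation}
Normal solutions forget their past at an exponential rate (Proposition \ref{prop:sync}). We also prove that in a Lipschitz domain {\it every exploding solution is normal} (Theorem \ref{thm:large}), and that \ref{P} is {\it necessary} for existence (Theorem \ref{thm:necessary}).

\medskip
Several of our tools come from earlier work. The transformation of Jagannath and Perkowski \cite{JP} turns \eqref{eq:phi} into a PDE whose coefficients are distributions. We study this PDE by rescaling around extremal points, as in \cite{GS}, and we pass to the limit with perturbed test functions, as in \cite{Evans}. The reduction of uniqueness to sharp asymptotics is due to \cite{LN}. For backward stochastic equations, \cite{GP} subtracts a singular profile and applies a comparison argument to the remainder. Finally, the use of an order preserving coupling to get ergodicity is in the spirit of \cite{BS}. The new step is a comparison principle for solutions which are infinite on an irregular set, with constants that do not depend on the solutions (Proposition \ref{prop:comparison}).

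\medskip
Section \ref{sect:domain} defines solutions in a domain and gives the a priori estimates. Section \ref{sect:main} contains the statement and the proof of Theorem \ref{thm:main}, together with examples. Theorems \ref{thm:large} and \ref{thm:necessary} are in Section \ref{sect:ext}. Two auxiliary lemmas are proved in the appendix.

The letters $c$ and $C$ denote positive constants whose values may change. We extract subsequences without relabelling them.

\section{The $\Phi^4_3$ equation in a domain}\label{sect:domain}

We use the following spaces.
\begin{itemize}
\item $\cC^\alpha$ is the closure of the smooth functions in the Besov space $B^\alpha_{\infty,\infty}(\bT)$, with norm $\|\cdot\|_\alpha$.
\item A {\it region} $O$ is an open subset of $\bR\times\bT$ or a relatively open subset of $(-\infty,T]\times\bT$. Boundaries and supports refer to the corresponding topology. A {\it cut-off} in $O$ is a smooth function with values in $[0,1]$ and with compact support in $O$.
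\item $\cC^\alpha(O)$ is the space of all $v$ such that, for every cut-off $\eta$, the product $\eta v$ is a continuous function of time with values in $\cC^\alpha$. Its seminorms are $\sup_t\|\eta v(t)\|_\alpha$.
\end{itemize}
The product is continuous from $\cC^\alpha\times\cC^{\alpha'}$ to $\cC^{\alpha\wedge\alpha'}$ if $\alpha+\alpha'>0$. Moreover $\|e^{t\Delta}f\|_\alpha\leq Ct^{(\alpha'-\alpha)/2}\|f\|_{\alpha'}$ for $\alpha'\leq\alpha$ and $t\leq1$ (see \cite{BCD}).

We realise $\xi$ as the time derivative of a cylindrical Wiener process on its path space. Let $\xi_n$ be obtained from $\xi$ by a smooth radial Fourier truncation in space, at a frequency tending to infinity. With the renormalisation constants $c_n$ of \cite{JP} and a continuous external field $h$, the regularised equation is
\begin{equation}\label{eq:reg}
(\partial_t-\Delta+m)\Phi=-\Phi^3+c_n\Phi+\xi_n+h.
\end{equation}
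The only input that we need from the theory of singular SPDEs is the following result of \cite[Section 2]{JP}, which relies on the stochastic estimates of \cite{CC}. For each $k\in\bZ$ there are adapted processes $\Psi_n,Z_n,F_{0,n},F_{1,n},F_{2,n}$ on $(k,\infty)\times\bT$, continuous in time and smooth in space, with three properties.
\begin{itemize}
\item Put $A_n=e^{-6Z_n}$, $B_n=-6\nabla Z_n$ and $F_{3,n}=-A_n$. The substitution $\Phi=\Psi_n+\sqrt{A_n}\,v$ turns \eqref{eq:reg} into
\begin{equation}\label{eq:E}
(\partial_t-\Delta)v=N(v)+f,\qquad N(v)=B\cdot\nabla v+\sum_{j=0}^3F_jv^j,
\end{equation}
with coefficients $B_n,F_{j,n}$ and with $f=h/\sqrt{A_n}$.
\item For every $\kappa>0$, $Z_n$ converges in $\cC^{1-\kappa}$, and $\Psi_n$ and $F_{j,n}$ converge in $\cC^{-1/2-\kappa}$. The convergence holds in probability, locally uniformly in $t>k$.
\item Denote the limits by $Z,A,B,\Psi,F_j$. The difference $\Psi-X$ is a continuous function, and $\partial_tZ$ is locally bounded in $\cC^{-1-\kappa}$.
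\end{itemize}
In \cite{JP} the mass and the side of the torus are equal to one. The side plays no role there, and another mass only adds $(1-m)(v+e^{3Z}\Psi)$ to $N(v)$. We choose the truncations once and for all so that the convergence is almost sure, for every $k$. A noise for which it holds is called {\it good}.

\begin{Def}[Solution in a domain]\label{def:sol}
Let $I$ be an open interval and $G\subset\bT$ an open set. A distribution $\Phi$ is a solution with field $h$ in $I\times G$ if, on every open $I'\times G'\Subset I\times G$, it is the limit as $n\to\infty$, in the sense of distributions, of continuous solutions of \eqref{eq:reg}. If no field is mentioned, then $h=0$.
\end{Def}
This definition is pathwise and involves only the noise on $I\times\bT$. It says nothing about boundary values. Proposition \ref{prop:chart} below expresses it in terms of the limiting coefficients.

\medskip
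We first consider \eqref{eq:E} as a deterministic equation in a region $O$, with $B\in\cC^{-1/5}(O)$ and $F_j\in\cC^{-3/5}(O)$. Convergence of coefficients refers to these spaces. The unknown $v$ belongs to $\cC^{5/4}(O)$, so that $N(v)$ is well defined in $\cC^{-3/5}(O)$. The {\it source} $f$ is a continuous function. We speak of a solution, a subsolution or a supersolution when $f=0$, $f\leq0$ or $f\geq0$.

Since $5/4+3/5<2$, Picard iteration applies to \eqref{eq:E} as in \cite[Theorem 2.1]{JP} and gives:
\begin{enumerate}[label=\textbf{(S)}]
\item\label{S} {\it For coefficients on $[t_0,t_1]\times\bT$, there is a unique solution with $v(t_0)=0$, up to the explosion of $\|v(t)\|_{5/4}$. A linear equation does not explode. The coefficients for which $v$ reaches $t_1$ form an open set, on which $v$ depends continuously on them.}
\end{enumerate}
The next two lemmas are proved in the appendix.

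\begin{Lem}\label{lem:interior}
Let $v$ be a solution in $O$ with $|v|\leq L$, and let $\eta$ be a cut-off. Then $\sup_t\|\eta v(t)\|_{4/3}$ is bounded in terms of $O$, $\eta$, $L$ and the seminorms of the coefficients. The same bound holds up to time $T$ for solutions in $O\cap\{t\leq T\}$. In particular, if the coefficients converge, a locally bounded sequence of solutions has a subsequence converging in $\cC^{5/4}(O)$ to a solution of the limit equation.
\end{Lem}

\begin{Lem}\label{lem:max}
Let $v$ be a subsolution and $v'$ a supersolution in $O$, and let $O'\Subset O$ be relatively open. If $v<v'$ on $\partial O'$, then $v\leq v'$ in $O'$.
\end{Lem}

In Lemmas \ref{lem:touch} and \ref{lem:KO} we also admit {\it extended} subsolutions. These are continuous functions with values in $[-\infty,\infty)$ which are subsolutions where they are finite. Extended supersolutions are defined symmetrically.

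For $\varrho\leq1/4$ let $Q_\varrho=(-\varrho^2,0]\times\{|y|<\varrho\}$, with variables $(s,y)$, and let $Q=Q_{1/4}$. A smooth function $\psi$ {\it touches} a sequence $(w_n)$ {\it from above} if $w_n(0)\to\psi(0)$ and $w_n\leq\psi+o(1)$ uniformly on some $Q_\varrho$. Equation \eqref{eq:E} cannot be evaluated at a point, and the following lemma replaces this operation.

\begin{Lem}\label{lem:touch}
Let $w_n$ be extended subsolutions in $Q$ of equations with $B_n\to0$ and $F_{j,n}\to F_j$, where the $F_j$ are smooth. If $\psi$ touches $(w_n)$ from above, then
$$(\partial_s-\Delta)\psi\leq\sum_{j}F_j\psi^j\quad\mbox{at the origin}.$$
The reverse inequality holds for supersolutions touched from below.
\end{Lem}
\begin{proof}
Denote the nonlinearities by $N_n$ and $N_\infty$, and suppose that the inequality fails. For $r$ small and $0<\eps<r^4$, the function $\widetilde\psi=\psi+s^2+|y|^4-\eps$ satisfies
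$$g:=(\partial_s-\Delta)\widetilde\psi-N_\infty(\widetilde\psi)>0\quad\mbox{on }Q_{2r}.$$
Take a cut-off $\eta$ in $Q_\varrho$ equal to one on $Q_{2r}$, and solve on the torus
$$(\partial_s-\Delta)e_n=\eta\left[N_n(\widetilde\psi+e_n)-N_\infty(\widetilde\psi)\right],\qquad e_n(-\varrho^2)=0.$$
This equation has the form \eqref{eq:E}, and its coefficients converge to those of an equation solved by zero. By \ref{S}, for $n$ large $e_n$ exists up to time $0$, and $e_n\to0$ uniformly. In $Q_{2r}$, the function $\widetilde\psi+e_n$ is a supersolution of the $n$-th equation, with source $g$.

Fix $L>1+\sup_{Q_{2r}}|\widetilde\psi|$. Since $s^2+|y|^4\geq r^4$ on $\partial Q_r$, for $n$ large we have $w_n<\widetilde\psi+e_n$ on the boundary of $Q_r\cap\{w_n>-L\}$. Lemma \ref{lem:max} gives $w_n(0)\leq\psi(0)-\eps+o(1)$, a contradiction. For supersolutions, change $w_n$ into $-w_n$.
\end{proof}

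From now on the coefficients are defined on $I\times\bT$ for an open interval $I$, and $F_3=-A$ with $A$ positive and continuous. Constants may depend on the coefficients and on a compact interval of time, but not on the solutions.

We rescale as follows. Given $z_n=(t_n,x_n)\to z_*\in I\times\bT$ and $\ell_n\to0$, put
$$T_n(s,y)=(t_n+\ell_n^2s,\ x_n+\ell_ny),\qquad a=A(z_*).$$
For $\theta_n>0$, the function $\theta_n^{-1}v\circ T_n$ satisfies \eqref{eq:E} with coefficients and source
\begin{equation}\label{eq:scaled}
\ell_nB\circ T_n,\qquad\ell_n^2\theta_n^{j-1}F_j\circ T_n,\qquad\ell_n^2\theta_n^{-1}f\circ T_n.
\end{equation}
If $F\in\cC^{-\alpha}(I\times\bT)$ with $0<\alpha<1$, the description of this space by rescaled test functions gives
\begin{equation}\label{eq:dilation}
F\circ T_n=O(\ell_n^{-\alpha})\quad\mbox{in }\cC^{-\alpha}(Q).
\end{equation}
Hence, if $\theta_n\geq1$ and $\ell_n\theta_n\to\lambda<\infty$, all the coefficients in \eqref{eq:scaled} except the cubic one are $O(\ell_n^{2/5})$. The limit equation is
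\begin{equation}\label{eq:limit}
(\partial_s-\Delta)w=-a\lambda^2w^3.
\end{equation}
A first consequence is a version of the a priori bound of \cite{MoW}.

\begin{Lem}\label{lem:KO}
Let $J\subset I$ be compact. There is $C$ such that $\eta v^+\leq C$ for every extended subsolution $v$ in a region $O$ and every $1$-Lipschitz function $0\leq\eta\leq1$ with compact support in $O\cap(J\times\bT)$. The same $C$ can be used along a convergent sequence of coefficients such that $A_n\to A$ locally uniformly.
\end{Lem}
\begin{proof}
Otherwise $\max\eta_nv_n^+\to\infty$ along some sequence. Let $z_n$ be a maximum point and $\ell_n=1/v_n(z_n)$. Then $\ell_n/\eta_n(z_n)\to0$, so $\eta_n\circ T_n/\eta_n(z_n)\to1$ uniformly on $Q$. Thus the constant $1$ touches $\ell_nv_n\circ T_n$ from above. Lemma \ref{lem:touch} and \eqref{eq:limit} give $0\leq-a$, which is false.
\end{proof}

The lemma also applies to $-v$ when $v$ is a supersolution. Take $\eta=c\chi(t)(d-\eps)^+$ with $\eps\to0$, or $\eta=c\chi(t)$, where $\chi$ is a cut-off in time. On compact time intervals we obtain
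\begin{align}
v&\leq C/d&&\mbox{for subsolutions in }I\times D,\label{eq:upper}\\
v&\geq-C&&\mbox{for extended supersolutions in }I\times\bT.\label{eq:lower}
\end{align}
Lemmas \ref{lem:KO} and \ref{lem:interior} also show that the solution in \ref{S} does not explode when $F_3=-A$.

\begin{Prop}\label{prop:chart}
Let the noise be good and $I\subset(k,\infty)$. Then $\Phi$ is a solution with field $h$ in $I\times G$ if and only if
\begin{equation}\label{eq:chart}
\Phi=\Psi+\sqrt A\,v,
\end{equation}
where $v\in\cC^{5/4}(I\times G)$ satisfies \eqref{eq:E} with source $h/\sqrt A$.
\end{Prop}
\begin{proof}
Fix $O'=I'\times G'\Subset I\times G$ and a cut-off $\eta$ equal to one near $\overline{O'}$. Let $\Phi_n\to\Phi$ be continuous solutions of \eqref{eq:reg} in $O'$. By parabolic regularity $v_n=(\Phi_n-\Psi_n)/\sqrt{A_n}$ belongs to $\cC^{5/4}(O')$. We include $\eta h/\sqrt{A_n}$ in $F_{0,n}$. Lemma \ref{lem:KO} shows that $(v_n)$ is locally bounded, and Lemma \ref{lem:interior} provides a limit $v$ which satisfies \eqref{eq:E} and \eqref{eq:chart}.

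Conversely, let $v$ satisfy \eqref{eq:E}. On the torus, $\eta v$ starts from zero and solves the equation in which $F_0$ is replaced by $F_0+\eta h/\sqrt A+g$, for some $g\in\cC^{-3/5}(I\times\bT)$ vanishing on $O'$. Keep $g$ and replace all the other coefficients by their $n$-th approximations. By \ref{S} the resulting solutions $v_n$ converge to $\eta v$ on a compact time interval containing $I'$. In $O'$, the function $\Psi_n+\sqrt{A_n}\,v_n$ solves \eqref{eq:reg}.
\end{proof}

In particular $\Phi-X$ is a continuous function.

\begin{Def}[Singular boundary condition]\label{def:normal}
A solution $\Phi$ in $I\times D$, with or without field, is {\rm large} if $\Phi-X\to+\infty$ as $d\to0$, locally uniformly in time. It is {\rm normal} if for every compact $J\subset I$
$$\liminf_{d(x)\to0}\ \inf_{t\in J}\ d(x)\,(\Phi-X)(t,x)>0.$$
\end{Def}
By \eqref{eq:chart} we may replace $\Phi-X$ by $v$, and we use the same words for supersolutions of \eqref{eq:E}. A large supersolution, set equal to $+\infty$ on $K$, is an extended supersolution in $I\times\bT$. It therefore satisfies \eqref{eq:lower}.

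\section{Singular boundary condition: the main result}\label{sect:main}

We approximate the boundary condition by external fields of the following kind.
\begin{enumerate}[label=\textbf{(H)}]
\item\label{H} {\it The functions $h_n:\bT\to[0,\infty)$ are continuous and tend to zero locally uniformly in $D$. For some sequence $\eps_n\downarrow0$,
$$\eps_n^3\,\min\{h_n(x):\ d(x)\leq3\eps_n\}\longrightarrow+\infty.$$}
\end{enumerate}
One example is $h_n=n^4(2-nd)^+$.

\begin{Thm}\label{thm:main}
Assume {\rm\ref{P}}. Almost surely, Equation \eqref{eq:phi} has exactly one normal solution $\Phi^K$ in $\bR\times D$. The process $\Phi^K$ is stationary and adapted. Almost surely it has the following properties.
\begin{enumerate}
\item Every solution in $\bR\times D$ is less than or equal to $\Phi^K$.
\item Let $(h_n)$ satisfy {\rm\ref{H}}, let $S_n\to\infty$, and let $\Phi_n$ be any solution with field $h_n$ in $(-S_n,\infty)\times\bT$. Then $\Phi_n-\Phi^K\to0$ locally uniformly in $\bR\times D$.
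\item The expansion \eqref{eq:expansion} holds, locally uniformly in time.
\end{enumerate}
\end{Thm}
The second property applies in particular to stationary periodic solutions. Their laws, restricted to $D$, therefore converge to the law of $\Phi^K(0)$, whatever the sequence $(h_n)$. This law is the $\Phi^4_3$ measure with normal boundary condition on $K$.

\subsection{Examples}

\begin{itemize}
\item {\it Walls.} Place a bounded domain $D$ of $\bR^3$ in a large torus. Condition \ref{P} holds if its complement has finitely many components and none of them is a point. If $D$ is of class $C^1$, then $d\,(\Phi^K-X)\to\sqrt2$ at the boundary (Remark \ref{rem:C1}).
\item {\it Line defects.} Every non-constant continuous curve satisfies \ref{P}. If $K$ is a closed embedded $C^1$ curve, then $d\,(\Phi^K-X)\to1$.
\item {\it Cantor sets.} A self-similar Cantor set satisfies \ref{P}, however small its dimension.
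\item {\it Points.} A set with an isolated point does not satisfy \ref{P}.
\end{itemize}
Condition \ref{P} is in force until the end of Section \ref{sect:main}.

\subsection{Properties of the profile $U$}

The next lemma is deterministic and belongs to the circle of the capacitary estimates of \cite{Labutin,MV09}. Its analogue for the hyperbolic metric of a plane domain is in \cite{BP}. We give a direct proof.

\begin{Lem}\label{lem:U}
The largest solution of \eqref{eq:U} satisfies $c/d\leq U\leq C/d$.
\end{Lem}
\begin{proof}
Only the lower bound needs a proof. By \ref{P}, a closed ball of radius $r\leq r_0$ centred on $K$ contains two balls of radius $c_0r/6$ centred on $K$, at distance at least $c_0r/6$ from each other. We iterate and divide the mass equally at each step (compare \cite{JV}). This yields a probability measure on the intersection of $K$ with the first ball. It gives mass at most $C(\rho/r)^\alpha$ to every ball of radius $\rho$, where $\alpha=\log2/\log(6/c_0)\in(0,1)$.

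Let $r_j=2^{-j}r_0$. Add these measures, with $r=r_j$, over the points of a maximal $r_j$-separated subset of $K$. Lift the sum to a periodic measure $\mu_j$ on $\bR^3$. Every ball of radius $\rho$ has mass at most $C[(\rho/r_j)^\alpha+(\rho/r_j)^3]$, and every closed ball of radius $2r_j$ centred on $K$ has mass at least one. Define in $D$
$$P_j(x)=\int\frac{e^{-|x-y|/r_j}}{|x-y|}\,\mu_j(dy),\qquad P=\sum_{j\geq0}P_j.$$
With $u=d(x)/r_j$, a decomposition into dyadic annuli gives
$$d(x)P_j(x)\leq C\sum_{i\geq0}2^{-i}e^{-2^iu}\left[(2^iu)^\alpha+(2^iu)^3\right]\leq C\min(u^\alpha,u^{-1}).$$
Hence $P\leq C/d$. Because of the exponential factor, the series and its derivatives converge locally uniformly in $D$, and $\Delta P=\sum_jr_j^{-2}P_j$.

If $r_{j+1}<d(x)\leq r_j$, then $P_j(x)\geq e^{-3}/(3r_j)$. Thus $P\geq c/d$ and $\Delta P\geq c/d^3$ where $d\leq r_0$, and also in the rest of $D$ by compactness. A small positive multiple of $P$ is then a subsolution of \eqref{eq:U}, and it lies below $U$.
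\end{proof}

Suppose that $\ell_n=d(x_n)\to0$. By Lemma \ref{lem:U} and elliptic estimates, along a subsequence,
\begin{equation}\label{eq:Uhat}
\ell_nU\circ T_n\to\widehat U\ \mbox{ uniformly on }Q,\qquad\widehat U>0,\qquad\Delta\widehat U=\widehat U^3.
\end{equation}
In the variable $v$, the profile becomes
$$V=U/\sqrt A.$$
Definition \ref{def:normal} allows an arbitrarily small multiple of $1/d$. The next lemma improves it to the exact constant, uniformly over all solutions.

\begin{Lem}\label{lem:ratio}
Let $[t_0,t_1]\subset I$ and $0<\gamma<1$. There is $M$ such that the following hold for $t_0<t\leq t_1$.
\begin{enumerate}[label={\rm(\alph*)}]
\item Every subsolution in $I\times D$ satisfies $v\leq\gamma^{-1}V+M/(t-t_0)$.
\item Every normal supersolution in $I\times D$ satisfies $v\geq\gamma V-M/(t-t_0)$.
\item Let $\eps>0$, and let $v$ be a supersolution in $I\times\bT$ with $v\geq V$ on $[t_0,t_1]\times\{\eps\leq d\leq2\eps\}$. Then the inequality in {\rm(b)} holds where $d\geq\eps$.
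\end{enumerate}
\end{Lem}
\begin{proof}
(a) Otherwise there are subsolutions $v_n$ such that
$$\Theta_n:=\sup_{(t_0,t_1]\times D}\frac{v_n-n/(t-t_0)}{V}>\frac1\gamma.$$
By \eqref{eq:upper} and Lemma \ref{lem:U}, $(\Theta_n)$ is bounded. Let $\Theta>1$ be its limit. Choose $z_n$ where the quotient exceeds $\max(0,\Theta_n-1/n)$, and let $\ell_n=d(x_n)$. By \eqref{eq:upper}, $n\ell_n/(t_n-t_0)$ is bounded, with limit $b\geq0$. In particular $\ell_n/(t_n-t_0)\to0$. It follows that $\Theta\widehat U/\sqrt a+b$ touches $\ell_nv_n\circ T_n$ from above. Lemma \ref{lem:touch} gives, at the origin,
$$a\left(\Theta\widehat U/\sqrt a+b\right)^3\leq\Theta\widehat U^3/\sqrt a.$$
This is impossible since $\Theta>1$.

(b) By \eqref{eq:lower} there is $L\geq0$ such that all the supersolutions considered satisfy $v\geq1-L$ on $[t_0,t_1]$. Put $g_n=L+n/(t-t_0)$. If the claim fails, there are normal supersolutions $v_n$ with
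$$\Theta_n:=\sup_{(t_0,t_1]\times D}\frac{\gamma V}{v_n+g_n}>1.$$
Each $\Theta_n$ is finite because $v_n$ is normal. Choose $z_n$ where the quotient exceeds $\max(1,(1-1/n)\Theta_n)$. Let $\ell_n=d(x_n)$ and $\theta_n=(v_n+g_n)(z_n)$. Then
$$1+\frac n{t_n-t_0}\leq\theta_n\leq\gamma V(z_n)\leq\frac C{\ell_n}.$$
Therefore $\ell_n/(t_n-t_0)\to0$, $\ \ell_n\theta_n\to\lambda\leq\gamma\widehat U(0)/\sqrt a$, and $g_n(t_n)/\theta_n\to b\in[0,1]$. By the choice of $z_n$,
$$v_n+g_n\geq(1-1/n)\,\theta_n\,V/V(z_n).$$
Thus $\widehat U/\widehat U(0)-b$ touches $\theta_n^{-1}v_n\circ T_n$ from below. Lemma \ref{lem:touch} and \eqref{eq:limit} give
$$\widehat U(0)^2\leq a\lambda^2(1-b)^3\leq\gamma^2\widehat U(0)^2,$$
a contradiction.

(c) Repeat the proof of (b), with the supremum restricted to $\{d\geq\eps\}$, where $\eps$ may depend on $n$. This supremum is finite. The quotient is less than one where $d\leq2\eps$, so $d(x_n)>2\eps$. Hence $T_n(Q)$ lies in $\{d\geq\eps\}$, and the rest of the argument is unchanged.
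\end{proof}

\begin{Rem}\label{rem:C1}
Lemma \ref{lem:ratio} shows that $(\Phi-X)/U\to1$ at $K$ for every normal solution. The proof uses only Lemma \ref{lem:U} and \eqref{eq:Uhat}. These two properties also hold for $\sqrt2/d$ in a $C^1$ domain, and for $1/d$ outside a closed embedded $C^1$ curve. Indeed the rescaled distances converge to the distance to a plane or to a line, and the corresponding functions solve \eqref{eq:U}. This gives the two constants announced in the examples.
\end{Rem}

\subsection{Comparison of singular solutions}

Let $v$ be a solution and $v'$ a normal supersolution in $I\times D$, with source $f'\geq0$. The difference $\delta=v-v'$ satisfies $(\partial_t-\Delta)\delta=N(v)-N(v-\delta)-f'$, where
\begin{equation}\label{eq:diff}
\begin{split}
N(v)-N(v-\delta)={}&B\cdot\nabla\delta+(F_1+2F_2v-3Av^2)\,\delta\\
&+(3Av-F_2)\,\delta^2-A\delta^3.
\end{split}
\end{equation}
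This is again an equation of the form \eqref{eq:E}. Its coefficients are singular at $K$, but they do not involve $v'$, and the most singular one, $-3Av^2$, is negative.

\begin{Lem}\label{lem:diff}
Let $\delta_n=v_n-v_n'$ be such differences. Let $z_n\to z_*$ be points with $\theta_n:=\delta_n(z_n)>0$, and let $\ell_n\leq d(x_n)$ tend to zero, with $\ell_nU(x_n)\to u$. Assume that $f_n'\geq\sigma_n\theta_n/\ell_n^2$ on $T_n(Q)$, with $\sigma_n\to\sigma\geq0$. If $\psi$ touches $\theta_n^{-1}\delta_n\circ T_n$ from above, then
$$(\partial_s-\Delta)\psi(0)+3u^2+\sigma\leq0.$$
\end{Lem}
\begin{proof}
By \eqref{eq:upper}, applied to $v_n$ and $-v_n$, the functions $W_n=\ell_nv_n\circ T_n$ are bounded on $Q$. By Lemma \ref{lem:interior} they converge in $\cC^{5/4}(Q)$ to a solution $W$ of \eqref{eq:limit} with $\lambda=1$. This solution is smooth. For every $\gamma\in(0,1)$, Lemma \ref{lem:ratio} gives
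$$\gamma V(z_n)-C_\gamma\leq v_n'(z_n)<v_n(z_n)\leq\gamma^{-1}V(z_n)+C_\gamma.$$
Multiply by $\ell_n$, let $n\to\infty$ and then $\gamma\to1$. We get $\sqrt a\,W(0)=u$ and $\ell_n\theta_n\to0$.

By \eqref{eq:scaled} and \eqref{eq:diff}, the rescaled coefficients of $\delta$, $\delta^2$ and $\delta^3$ are
\begin{gather*}
\ell_n^2F_1\circ T_n+2\ell_n(F_2\circ T_n)W_n-3(A\circ T_n)W_n^2,\\
\ell_n\theta_n\left[3(A\circ T_n)W_n-\ell_nF_2\circ T_n\right],\qquad-(\ell_n\theta_n)^2A\circ T_n.
\end{gather*}
By \eqref{eq:dilation} they tend to $-3aW^2$, $0$ and $0$. With $-\sigma_n$ as constant coefficient, $\theta_n^{-1}\delta_n\circ T_n$ is a subsolution. Since $\psi(0)=1$, Lemma \ref{lem:touch} gives the result.
\end{proof}

By Lemma \ref{lem:U}, $u>0$ whenever $\ell_n=d(x_n)$ for infinitely many $n$.

\begin{Prop}\label{prop:comparison}
Let $t_1<t_2<t_3$ belong to $I$. There are constants $C_0>0$ and $H_0$ such that, for every solution $v$ and every normal supersolution $v'$ in $I\times D$:
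\begin{enumerate}[label={\rm(\alph*)}]
\item $v-v'\leq C_0$ on $[t_1,t_3]\times D$;
\item if $f'\geq H_0$ on $[t_1,t_3]\times D$, then $v\leq v'$ on $[t_2,t_3]\times D$;
\item if $v\leq v'$ on $[t_2,t_3]\times D$, then $v\leq v'$ at all later times in $I$.
\end{enumerate}
\end{Prop}
\begin{proof}
(a) Fix $t_0<t_1$ in $I$. It suffices to find $M$ such that $\delta\leq\eps U+M/(t-t_0)$ on $(t_0,t_3]\times D$, for all $\eps>0$ and all $v,v'$. If there is no such $M$, we can find $\delta_n$ and $\eps_n>0$ for which
$$\delta_n-\eps_nU-n/(t-t_0)$$
has a positive supremum. By Lemma \ref{lem:ratio}, $\delta_n^+/U\to0$ as $d\to0$, uniformly on $[t_0,t_3]$. So the supremum is attained at a point $z_n$. Let $\ell_n=d(x_n)$. Since $\delta_n\leq C/d$, we have $\ell_n/(t_n-t_0)\to0$. Hence, for some $b\in[0,1]$, the function $b\,\widehat U/\widehat U(0)+1-b$ touches $\theta_n^{-1}\delta_n\circ T_n$ from above. Lemma \ref{lem:diff}, with $\sigma=0$, gives $(3-b)\widehat U(0)^2\leq0$, which is false.

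(b) Let $g(t)=2C_0(t_2-t)^+/(t_2-t_1)$. We show that $\delta\leq g$ on $[t_1,t_3]\times D$ if $H_0$ is large. Otherwise there are $\delta_n$ with $f_n'\geq n$ and $M_n:=\sup(\delta_n-g)\in(0,C_0]$. Choose $z_n$ where $\delta_n-g>(1-1/n)M_n$. By (a), $t_n>(t_1+t_2)/2$ and $(1-1/n)M_n<\theta_n\leq C_0$. Put
$$\ell_n=\min\left(d(x_n),\sqrt{\theta_n/n}\right),\qquad\sigma_n=n\ell_n^2/\theta_n\leq1.$$
Since $g$ is Lipschitz, on $Q$ we have
$$\delta_n\circ T_n\leq\theta_n+M_n/n+C\ell_n^2\leq(1+C/n)\,\theta_n.$$
Lemma \ref{lem:diff} with $\psi=1$ gives $u=\sigma=0$. This is impossible, because for each $n$ either $\ell_n=d(x_n)$ or $\sigma_n=1$.

(c) Suppose that $\delta$ is positive at some point of $[t_2,t_4]\times D$, with $t_4\in I$. By (a), applied on a longer interval, $e^{-nt}\delta$ has a finite positive supremum on this set. Choose $z_n$ where it exceeds $1-1/n$ times the supremum. Then $t_n>t_3$. Let $\ell_n=\min(d(x_n),n^{-1/2})$ and $b=\lim n\ell_n^2$. The function $e^{bs}$ touches $\theta_n^{-1}\delta\circ T_n$ from above, so $b+3u^2\leq0$. But either $b=1$ or $u>0$.
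\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We begin with existence.

\begin{Prop}\label{prop:existence}
Let the noise be good, and let $\Phi_n$ be as in the second item of Theorem \ref{thm:main}. Every subsequence has a further subsequence along which $\Phi_n-\Phi\to0$ locally uniformly in $\bR\times D$, where $\Phi$ is a normal solution.
\end{Prop}
\begin{proof}
Fix $k\in\bZ$ and $I=(k,\infty)$. For $n$ large let $v_n$ be associated with $\Phi_n$ by \eqref{eq:chart}. It is a supersolution in $I\times\bT$, and its source tends to zero locally uniformly in $I\times D$. On relatively compact subsets of $I\times D$ we include this source in $F_0$. By Lemmas \ref{lem:KO} and \ref{lem:interior}, a subsequence converges to a solution $v$ in $I\times D$.

To see that $v$ is normal, let $[t_0,t_1]$ lie in the interior of a compact interval $J\subset I$. Define $\ell_n$ by
$$\ell_n^{-3}=\min\{h_n/\sqrt A:\ t\in J,\ d\leq3\eps_n\}.$$
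By \ref{H}, $\ell_n=o(\eps_n)$. We claim that $v_n\geq c/\ell_n$ on $[t_0,t_1]\times\{d\leq2\eps_n\}$ for $n$ large. If not, \eqref{eq:lower} gives points $z_n$ in these sets such that the zero function touches $\ell_nv_n\circ T_n$ from below. The rescaled source is at least one. Lemma \ref{lem:touch} then gives $0\geq1$, and the claim follows.

Since $V\leq C/\eps_n$ where $d\geq\eps_n$, Lemma \ref{lem:ratio}(c) applies to $v_n$ with $\eps=\eps_n$. In the limit $v\geq V/2-M/(t-t_0)$ on $(t_0,t_1]\times D$, so $v$ is normal. A diagonal extraction over $k$ ends the proof.
\end{proof}

Sequences $(\Phi_n)$ of this kind exist. Use the coefficients on $(-n-1,\infty)$, and solve \eqref{eq:E} on the torus with source $h_n/\sqrt A$ and $v(-n)=0$. These solutions are global and adapted. Hence a normal solution in $\bR\times D$ exists almost surely.

Uniqueness comes from the next estimate. For a Borel map $F:\mathcal D'(D)\to[0,1]$ and $t>0$, set
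$$\overline F_t=\sup_\Phi F(\Phi(t)),\qquad\underline F_t=\inf_{\Phi'}F(\Phi'(t)).$$
The supremum runs over all solutions in $(0,\infty)\times D$ and the infimum over the normal ones. Thus $\underline F_t\leq\overline F_t$. For good $\xi$, the pairs $(\xi,v)$ such that $v$ is a solution, or a normal solution, form a Borel set when $v$ ranges over the Polish space of continuous functions. By the measurable projection theorem, $\overline F_t$ and $\underline F_t$ are measurable for the completed $\sigma$-field. The same argument applies to the event $E$ below.

\begin{Prop}\label{prop:sync}
There are deterministic constants $c,C>0$ such that for every non-decreasing $F$ and every $t>0$,
$$\bE\left[\overline F_t-\underline F_t\right]\leq Ce^{-ct}.$$
\end{Prop}
\begin{proof}
{\it Step 1.} Let $\chi$ be a cut-off in $(0,1)$ equal to one on $[1/4,3/4]$, and let $h(t)=H\chi(t)$ with $H$ a positive integer. Consider the following event $E$: every solution in $(0,1)\times D$ lies below every normal solution with field $h$, on $[1/2,3/4]\times D$. By Proposition \ref{prop:comparison}(b), each good noise belongs to $E$ for all large $H$. We can therefore fix $H$ such that $\bP(E)>0$.

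Two good noises which agree on $(0,1)\times\bT$ have the same solutions there. They also have the same normal solutions, because their processes $X$ differ by a smooth function on $(0,1)\times\bT$. By Fubini's theorem, $E$ coincides up to a null set with an event of the noise on $(0,1)\times\bT$. Let $\bP_0$ be the law of this restricted noise.

\noindent{\it Step 2.} By the Cameron--Martin theorem, the image of $\mathbf 1_E\bP_0$ under $\xi\mapsto\xi+h$ is absolutely continuous with respect to $\bP_0$. The minimum $\nu$ of this image and $\bP_0$ thus has mass $p>0$. The image of $\nu$ under $\xi'\mapsto(\xi'-h,\xi')$ has both marginals below $\bP_0$. Adding the normalised product of the two remainders, we get a coupling $(\xi,\xi')$ of $\bP_0$ with itself. With probability at least $p$ it is a {\it success}, which means that $\xi\in E$ and $\xi'=\xi+h$.

Use independent copies of this coupling on the intervals $(k,k+1)$, $k=0,1,\ldots$, until the first success. After that interval, and at negative times, take $\xi'=\xi$, with fresh independent increments. On each unit interval, each component has conditional law $\bP_0$ given the past. So $\xi$ and $\xi'$ are white noises, and both are almost surely good.

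\noindent{\it Step 3.} Suppose that the first success occurs on $(k,k+1)$. Then $\xi'=\xi+h(\cdot-k)$ on $(k,\infty)$. As $h$ does not depend on $x$, it is unchanged by the Fourier truncation. By Definition \ref{def:sol}, a normal solution $\Phi'$ for $\xi'$ is, on $(k,\infty)\times D$, a normal solution for $\xi$ with field $h(\cdot-k)\geq0$. Let $\Phi$ be any solution for $\xi$. The event $E$ gives $\Phi\leq\Phi'$ on $[k+1/2,k+3/4]$, and Proposition \ref{prop:comparison}(c) extends this to all later times. Hence $\overline F_t(\xi)\leq\underline F_t(\xi')$ for $t\geq k+1$. Taking expectations,
$$\bE\,\overline F_t-\bE\,\underline F_t\leq(1-p)^{\lfloor t\rfloor}.$$
\end{proof}

We can now conclude. Take $F(\phi)=\frac12+\frac1\pi\arctan\langle\phi,\varphi\rangle$, where $\varphi\geq0$ is a test function in $D$. Apply Proposition \ref{prop:sync} with initial time $-k$ instead of $0$, and let $k\to\infty$. For fixed $t$ we find that, almost surely,
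$$\langle\Phi(t),\varphi\rangle\leq\langle\Phi'(t),\varphi\rangle$$
for all solutions $\Phi$ and all normal solutions $\Phi'$ in $\bR\times D$. Countably many $t$ and $\varphi$ suffice to obtain $\Phi\leq\Phi'$. This proves uniqueness and the first item.

The second item follows from uniqueness and Proposition \ref{prop:existence}. In particular $\Phi^K$ is a limit of adapted processes. A time shift of $\Phi^K$ is a normal solution for the shifted noise, so uniqueness gives stationarity. The third item is proved in the next subsection.

\subsection{Asymptotic behaviour}

\begin{Lem}\label{lem:expansion}
Let the noise be good, $1/2<\beta<1$, and let $v$ be a normal solution in $I\times D$. Then $|v-V|\leq Cd^{-\beta}$ on compact time intervals.
\end{Lem}
\begin{proof}
Fix $\alpha$ with $1/2<\alpha<\min(\beta,3/5)$. The $F_j$ belong to $\cC^{-\alpha}(I\times\bT)$. Interpolation between the bounds on $Z$ and $\partial_tZ$ shows that $A$ is locally H\"older continuous, with exponent $1/2$ in space and $1/4$ in time.

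Let $[t_0,t_1]\subset I$. It suffices to find $M$ such that $|v-V|\leq\eps U+MU^\beta/(t-t_0)$ on $(t_0,t_1]\times D$ for all $\eps>0$. If there is none, then for one choice of sign and some $\eps_n>0$ the function
$$\pm(v-V)-\eps_nU-nU^\beta/(t-t_0)$$
has a positive supremum. By Lemma \ref{lem:ratio} it is attained at a point $z_n$. Let $\ell_n=d(x_n)$ and $\theta_n=|v-V|(z_n)$. We have
$$c\,n\ell_n^{-\beta}/(t_n-t_0)\leq\theta_n\leq C/\ell_n.$$
Therefore $\ell_n/(t_n-t_0)\to0$ and $\ell_n^{-\alpha}=o(\theta_n)$. Lemma \ref{lem:ratio} also gives $\ell_n\theta_n\to0$ and $\ell_nv\circ T_n\to\widehat U/\sqrt a$.

We freeze the coefficient $A$ and put $V_n=U/\sqrt{A(z_n)}$. On $T_n(Q)$ we have $V-V_n=O(\ell_n^{-1/2})=o(\theta_n)$. The difference $\delta=v-V_n$ satisfies
$$(\partial_t-\Delta)\delta=N(v)-N(v-\delta)+R_n,$$
$$R_n=B\cdot\nabla V_n+F_0+F_1V_n+F_2V_n^2+(A(z_n)-A)V_n^3.$$
By \eqref{eq:dilation}, $\ell_n^2R_n\circ T_n=O(\ell_n^{-\alpha})=o(\theta_n)$ in $\cC^{-3/5}(Q)$. The other coefficients are handled as in Lemma \ref{lem:diff}. Thus the functions $w_n=\pm\theta_n^{-1}(v-V_n)\circ T_n$ solve equations which converge to
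$$(\partial_s-\Delta)w=-3\widehat U^2w.$$
They are touched from above by $\psi=b_1\widehat U+b_2\widehat U^\beta+b_3$, with $b_i\geq0$ and $\psi(0)=1$. But for $0\leq q\leq1$,
$$(-\Delta+3\widehat U^2)\widehat U^q=(3-q)\widehat U^{q+2}+q(1-q)\widehat U^{q-2}|\nabla\widehat U|^2>0.$$
This contradicts Lemma \ref{lem:touch}.
\end{proof}

By \eqref{eq:chart}, $\Phi^K-U-X=(\Psi-X)+\sqrt A\,(v-V)$. The first term is bounded on compact time intervals. This gives \eqref{eq:expansion} and completes the proof of Theorem \ref{thm:main}.

\section{Some extensions}\label{sect:ext}

\subsection{Explosion without a rate}

Consider the following condition, which holds when $D$ is a Lipschitz domain.
\begin{enumerate}[label=\textbf{(C)}]
\item\label{C} {\it There exist $c_1,r_1>0$ such that every ball of radius $r\leq r_1$ centred on $\partial K$ contains a ball of radius $c_1r$ included in $K$.}
\end{enumerate}
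It implies \ref{P}. Indeed, every small ball centred on $K$ then contains a ball of comparable radius included in $K$.

\begin{Thm}\label{thm:large}
Assume {\rm\ref{C}}. Almost surely, every large solution is normal. In particular $\Phi^K$ is the only large solution in $\bR\times D$.
\end{Thm}
\begin{proof}
Let $v$ be large but not normal, and extend it by $+\infty$ on $K$. By \eqref{eq:lower} there are points $z_n$, with times in a compact interval, such that $\ell_n=d(x_n)\to0$ and the functions $w_n=\ell_nv\circ T_n$ satisfy
$$w_n(0)\to0,\qquad w_n\geq-o(1)\ \mbox{ on }[-1,0]\times\bR^3.$$
By \ref{C} there is $y_0$ with $|y_0|\leq2$ such that, along a subsequence, $w_n=+\infty$ for $|y-y_0|\leq c_1/2$. Put
$$q=9(1+s)-|y-y_0|^2,\qquad\Pi=\{q\geq0,\ s\leq0\},\qquad\psi=\eps e^{-\Lambda s}q^2,$$
with $\Lambda=225/c_1^2$. The set $\Pi$ is compact and $q(0)>0$. Where $|y-y_0|\geq c_1/2$,
$$(\partial_s-\Delta)\psi=\eps e^{-\Lambda s}\left(-\Lambda q^2+30q-8|y-y_0|^2\right)\leq-\eps c_1^2e^{-\Lambda s}.$$
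We fix $\eps>0$ so small that $(\partial_s-\Delta)\psi+a\psi^3<0$ on this part of $\Pi$.

Let $\zeta_n\to\zeta$ be maximum points of $\psi-w_n$ on $\Pi$. The maxima converge to some $M\geq\psi(0)>0$. Since $w_n\geq-o(1)$, we have $\psi(\zeta)\geq M$, hence $q(\zeta)>0$. Moreover $\zeta$ lies in $\{|y-y_0|\geq c_1/2\}$. So $\psi(\zeta+\cdot)-M$ touches $w_n(\zeta_n+\cdot)$ from below. Lemma \ref{lem:touch} gives $(\partial_s-\Delta)\psi+a(\psi-M)^3\geq0$ at $\zeta$, a contradiction.
\end{proof}

\subsection{Sets which are not uniformly perfect}

\begin{Thm}\label{thm:necessary}
If {\rm\ref{P}} fails, then almost surely there is no normal solution in $I\times D$, for any open interval $I$.
\end{Thm}
\begin{proof}
There are $p_n\in K$ and $\rho_n>0$, with $n\rho_n\to0$, such that $K$ does not meet $\{\rho_n/n\leq|x-p_n|\leq n\rho_n\}$. We may assume that $I$ is bounded. Suppose that $v$ is a normal solution. Let $\chi$ be a cut-off in $I$ with maximum one, and for $n\geq3$ put
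$$\eta_n(t,x)=\chi(t)\left(1-\frac{\left|\log(|x-p_n|/\rho_n)\right|}{\log(n/2)}\right)^+.$$
On the support of $\eta_n$ we have $d(x)\leq|x-p_n|\leq2d(x)$. By normality and \eqref{eq:upper}, $c\leq|x-p_n|\,v\leq C$ there, for $n$ large.

Let $z_n$ be a maximum point of $\eta_n|x-p_n|\,v$, and let $\ell_n=|x_n-p_n|$. Then $\eta_n(z_n)\geq c/C$, so $\eta_n\circ T_n/\eta_n(z_n)\to1$ uniformly on $Q$. Hence $\ell_nv\circ T_n$ is touched from above by $M/|y+e|$, for some $M>0$ and some unit vector $e$. This function is harmonic. Lemma \ref{lem:touch} gives $0\leq-aM^3$, which is false.
\end{proof}

\section{Summary}

For every mass $m$, the following statements hold almost surely.
\begin{itemize}
\item A solution of \eqref{eq:phi} exploding like $1/d$ on $K$ exists if and only if $K$ is uniformly perfect.
\item In that case there is exactly one such solution on $\bR\times D$. It is the limit of the periodic models for all fields satisfying \ref{H}, and
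$$\Phi^K=U+X+O(d^{-\beta}),\qquad\beta>1/2.$$
\item Under \ref{C}, the condition $\Phi-X\to+\infty$ alone characterises $\Phi^K$ among the solutions on $\bR\times D$.
\end{itemize}

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:interior}}

Choose cut-offs $\eta_0=\eta,\eta_1,\ldots$, all supported in one compact subset of $O$, such that $\eta_{i+1}=1$ near the support of $\eta_i$ and $\|\eta_i\|_{C^3}\leq C8^i$. With $u=\eta_{i+1}v$,
$$(\partial_t-\Delta)(\eta_iv)=\eta_iN(u)+u\,(\partial_t-\Delta)\eta_i-2\nabla\eta_i\cdot\nabla u.$$
We have $\|u^j\|_{5/4}\leq CL^{j-1}\|u\|_{5/4}$ for $j\geq1$. So the norm of the right-hand side in $\cC^{-3/5}$ is at most $C8^i(1+\|u\|_{5/4})$. Put $Y_i=1+\sup_t\|\eta_iv(t)\|_{4/3}$. Since $4/3+3/5<2$, Duhamel's formula and interpolation with $L^\infty$ give
$$Y_i\leq C8^i\left(1+\sup_t\|\eta_{i+1}v(t)\|_{5/4}\right)\leq C8^i\,Y_{i+1}^{15/16}.$$
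The first inequality shows that $Y_i\leq C_v64^i$, with a constant depending on $v$. Iteration of the second one then yields
$$\log Y_0\leq\sum_{i\geq0}(15/16)^i\log(C8^i),$$
which does not depend on $v$. The argument is unchanged if all the suprema are restricted to $t\leq T$.

By the equation, $\partial_t(\eta v)$ is also bounded in $\cC^{-2/3}$. The Arzel\`a--Ascoli theorem and interpolation give compactness in $\cC^{5/4}(O)$. The products in $N(v)$ are continuous for this topology, so every limit solves the limit equation. \hfill$\square$

\subsection{Proof of Lemma \ref{lem:max}}

The difference $\delta=v-v'$ satisfies a linear equation
$$(\partial_t-\Delta)\delta=B\cdot\nabla\delta+\Gamma\delta+f,\qquad\Gamma\in\cC^{-3/5}(O),\quad f\leq0.$$
Let $\eta$ be a cut-off equal to one near $\overline{O'}$, and $\eta'$ a cut-off equal to one near the support of $\eta$. On the torus, $\eta\delta$ starts from zero and solves the linear equation with coefficients $\eta'B$, $\eta'\Gamma$ and right-hand side $\eta f+g$. Here $g$ is continuous in time with values in $\cC^{-3/5}$, and it vanishes near $\overline{O'}$.

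Mollify $\eta'B$, $\eta'\Gamma$, $\eta f$ and $g$ in space and time with a non-negative kernel of small support. By \ref{S}, the corresponding smooth solutions $\delta_n$ converge uniformly to $\eta\delta$. For $n$ large, $\delta_n$ is a classical subsolution of a homogeneous linear equation in $O'$, and it is negative on $\partial O'$. The classical maximum principle gives $\delta_n\leq0$ in $O'$. Letting $n\to\infty$, we obtain $\delta\leq0$ in $O'$. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin. {\it Fourier Analysis and Nonlinear Partial Differential Equations}. Springer, 2011.

\bibitem{BM} C. Bandle and M. Marcus. ``Large'' solutions of semilinear elliptic equations: existence, uniqueness and asymptotic behaviour. {\it J. Anal. Math.} 58, 1992.

\bibitem{BP} A. F. Beardon and Ch. Pommerenke. The Poincar\'e metric of plane domains. {\it J. London Math. Soc.} 18, 1978.

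\bibitem{BrM} A. J. Bray and M. A. Moore. Critical behaviour of semi-infinite systems. {\it J. Phys. A} 10, 1977.

\bibitem{BS} O. Butkovsky and M. Scheutzow. Couplings via comparison principle and exponential ergodicity of SPDEs in the hypoelliptic setting. {\it Comm. Math. Phys.} 379, 2020.

\bibitem{CC} R. Catellier and K. Chouk. Paracontrolled distributions and the 3-dimensional stochastic quantization equation. {\it Ann. Probab.} 46, 2018.

\bibitem{CKM} G. Cuomo, Z. Komargodski and M. Mezei. Localized magnetic field in the $O(N)$ model. {\it J. High Energy Phys.}, 2022.

\bibitem{Diehl} H. W. Diehl. The theory of boundary critical phenomena. {\it Int. J. Mod. Phys. B} 11, 1997. arXiv:cond-mat/9610143.

\bibitem{Evans} L. C. Evans. The perturbed test function method for viscosity solutions of nonlinear PDE. {\it Proc. Roy. Soc. Edinburgh Sect. A} 111, 1989.

\bibitem{GH} M. Gerencs\'er and M. Hairer. Boundary renormalisation of SPDEs. {\it Comm. Partial Differential Equations} 47, 2022. arXiv:2110.03656.

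\bibitem{GT} B. Gess and P. Tsatsoulis. Synchronisation by noise for the stochastic quantisation equation in dimensions 2 and 3. {\it Stoch. Dyn.} 20, 2020. arXiv:1910.07769.

\bibitem{GS} B. Gidas and J. Spruck. A priori bounds for positive solutions of nonlinear elliptic equations. {\it Comm. Partial Differential Equations} 6, 1981.

\bibitem{GP} P. Graewe and A. Popier. Asymptotic approach for backward stochastic differential equation with singular terminal condition. {\it Stochastic Process. Appl.} 133, 2021.

\bibitem{GPPS} T. S. Gunaratnam, C. Panagiotis, R. Panis and F. Severo. The supercritical phase of the $\varphi^4$ model is well behaved. arXiv:2501.05353, 2025.

\bibitem{Hairer} M. Hairer. A theory of regularity structures. {\it Invent. Math.} 198, 2014.

\bibitem{JP} A. Jagannath and N. Perkowski. A simple construction of the dynamical $\Phi^4_3$ model. {\it Trans. Amer. Math. Soc.} 376, 2023. arXiv:2108.13335.

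\bibitem{JV} P. J\"arvi and M. Vuorinen. Uniformly perfect sets and quasiregular mappings. {\it J. London Math. Soc.} 54, 1996.

\bibitem{Keller} J. B. Keller. On solutions of $\Delta u=f(u)$. {\it Comm. Pure Appl. Math.} 10, 1957.

\bibitem{Labutin} D. A. Labutin. Wiener regularity for large solutions of nonlinear equations. {\it Ark. Mat.} 41, 2003.

\bibitem{LN} C. Loewner and L. Nirenberg. Partial differential equations invariant under conformal or projective transformations. In {\it Contributions to Analysis}. Academic Press, 1974.

\bibitem{MV97} M. Marcus and L. V\'eron. Uniqueness and asymptotic behavior of solutions with boundary blow-up for a class of nonlinear elliptic equations. {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 14, 1997.

\bibitem{MV09} M. Marcus and L. V\'eron. Maximal solutions for $-\Delta u+u^q=0$ in open or finely open sets. {\it J. Math. Pures Appl.} 91, 2009.

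\bibitem{MoW} A. Moinat and H. Weber. Space-time localisation for the dynamic $\Phi^4_3$ model. {\it Comm. Pure Appl. Math.} 73, 2020.

\bibitem{MW} J.-C. Mourrat and H. Weber. The dynamic $\Phi^4_3$ model comes down from infinity. {\it Comm. Math. Phys.} 356, 2017.

\bibitem{Osserman} R. Osserman. On the inequality $\Delta u\geq f(u)$. {\it Pacific J. Math.} 7, 1957.

\bibitem{PV} C. Panagiotis and W. Veitch. Regularity of Gibbs measures for unbounded spin systems on general graphs. arXiv:2603.26319, 2026.

\bibitem{PAW} F. Parisen Toldin, F. F. Assaad and S. Wessel. Critical behavior in the presence of an order-parameter pinning field. {\it Phys. Rev. B} 95, 2017. arXiv:1607.04270.

\bibitem{Ell} Weak coupling limit, triviality and renormalized solution of elliptic $\Phi^4_4$ model with explosive boundary condition. Preprint, arXiv:2612.37807, 2026.

\end{thebibliography}

\end{document}
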